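\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}
\newtheorem*{corostar}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
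\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title[An unconditional multiplication formula]{An unconditional refined multiplication formula for cluster characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\Hom$-finite triangulated category over $\bC$ has constructible cones, so that this hypothesis can be removed from the multiplication formulas of Palu and of Keller--Plamondon--Qin. We then prove the refined multiplication formula in every $\Ext$-finite $2$-Calabi--Yau extriangulated category with a cluster-tilting object. The category need not be $\Hom$-finite or Frobenius, and no enhancement is used. As applications, we obtain the formula for $\Hom$-infinite Higgs categories and for Jacobi-infinite quivers with potential.
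\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster character turns objects of a $2$-Calabi--Yau category into Laurent polynomials, and a multiplication formula writes the product of two such polynomials in terms of the extensions between the two objects. For extension spaces of arbitrary dimension, formulas of this kind were found by Caldero and Keller in Dynkin type \cite{CK}, by Geiss, Leclerc and Schr\"oer for preprojective algebras \cite{GLS}, by Xiao and Xu for acyclic quivers \cite{XX,Xu}, and by Palu for triangulated categories \cite{Palu12}. Keller, Plamondon and Qin \cite[Theorem 2.10]{KPQ} refined Palu's formula by allowing any subspace of the extension space, and they predicted a version for extriangulated categories. Ding, Xu and Zhou \cite{DXZ} have recently proved such a version for $\Hom$-finite Frobenius extriangulated categories. There are also motivic and quantum variants (see for instance \cite{XXY,SXX}), which we do not treat here.

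The theorems of \cite{Palu12,KPQ,DXZ} share two restrictions. First, they take place in a $\Hom$-finite triangulated category, or in a Frobenius category whose stable category is one. Second, this triangulated category is assumed to have \emph{constructible cones}: roughly, the cone of a morphism must depend algebraically on the morphism. Palu verified this for stable categories of $\Hom$-finite Frobenius categories and for Amiot's cluster categories, using explicit models for the cones. The axioms of a triangulated category provide no such model.

This paper removes both restrictions. Our first result is that the second one is never needed.

\begin{theostar}[\ref{theo::cones}]
Every $\Hom$-finite triangulated category over $\bC$ has constructible cones.
\end{theostar}

To state the main result, let $\cE$ be an extriangulated category over $\bC$ whose extension spaces $\bE(L,M)$ are finite-dimensional and carry non-degenerate bifunctorial pairings
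\[
\beta_{L,M}:\bE(L,M)\times\bE(M,L)\longrightarrow\bC .
\]
Let $T$ be a basic cluster-tilting object (Definition \ref{defi::ct}) and $CC_T$ its cluster character (Definition \ref{defi::cc}). Call two objects equivalent if they have the same index and the submodule Grassmannians of their images under $\bE(T,?)$ have the same Euler characteristics. The subscript $\langle Y\rangle$ selects the extensions whose middle term is equivalent to $Y$, and $\cY_{L,M}$ is a set of representatives for the middle terms of the elements of $\bE(L,M)$.

\begin{theostar}[\ref{theo::main}]
Let $\cE$ be an $\Ext$-finite $2$-Calabi--Yau extriangulated category over $\bC$ with a basic cluster-tilting object $T$, and let $L$ and $M$ be objects of $\cE$. Then $\cY_{L,M}$ is finite and the sets $\bE(L,M)_{\langle Y\rangle}$ are constructible. For every non-zero subspace $V$ of $\bE(L,M)$,
\begin{multline*}
\chi(\bP V)\,CC_T(L)\,CC_T(M)\\
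=\sum_{Y\in\cY_{L,M}}\chi(\bP V_{\langle Y\rangle})\,CC_T(Y)+\sum_{Y\in\cY_{M,L}}\chi(\cR_{\langle Y\rangle})\,CC_T(Y),
\end{multline*}
where $\cR=\bP\bE(M,L)\setminus\bP\Ker\beta_{L,M}(V,?)$.
\end{theostar}

This contains \cite[Theorems 2.10 and 3.6]{KPQ} and the main theorem of \cite{DXZ}. It also applies to two families of $\Hom$-infinite categories for which, to our knowledge, the formula was only available in general for one-dimensional extension spaces \cite{KW,Pla}.

\begin{corostar}[\ref{coro::higgs}]
The refined multiplication formula holds in the Higgs category of any ice quiver with potential whose unfrozen part is Jacobi-finite.
\end{corostar}

\begin{corostar}[\ref{coro::qp}]
Let $Q$ be a finite quiver without loops or $2$-cycles, with an arbitrary potential. The refined multiplication formula holds in Plamondon's subcategory $\cD$ of the associated cluster category.
\end{corostar}

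In the Jacobi-infinite case, $\cD$ is neither triangulated nor Frobenius (Remark \ref{rema::notFrobenius}), so the last result cannot be obtained by passing to a stable category. Finally, in Section \ref{subs::localization}, we extend the specialization theorem of \cite{KPQ} to our setting.

The main new argument is in Section \ref{sect::constructible}. Along a curve of extensions, we compute all the middle terms from two fixed objects and two fixed morphisms between them. The result is only correct up to a unipotent automorphism over which we have no control. An algebraic Hartogs lemma in the style of Palais \cite{Palais}, applied once for each step of the unipotent filtration, then takes us from curves to arbitrary families. In Section \ref{sect::formula}, the formula is deduced from an orthogonality relation between two spaces of extensions. This strategy is due to \cite{CK,GLS,Palu08,Palu12}; our contribution there is a proof of the relation which uses neither a suspension functor nor projective objects.

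All categories are small and $\bC$-linear, and all functors are $\bC$-linear. Modules are right modules, and $D=\Hom_\bC(?,\bC)$.

\section{Constructibility of cones}\label{sect::constructible}

\subsection{Recollections on extriangulated categories}

We refer to \cite{NP} for the definition of an extriangulated category $\cE$. Examples are exact categories, and extension-closed subcategories of triangulated categories with $\bE(L,M)=\Hom(L,\Sigma M)$. We assume that the bifunctor $\bE$ is $\bC$-bilinear. Each $\eps\in\bE(L,M)$ is realized by a \emph{conflation}
\[
M\xrightarrow{i_\eps}Y_\eps\xrightarrow{p_\eps}L,
\]
which splits if and only if $\eps=0$. For $f:L'\to L$ and $g:M\to M'$, the induced extensions are written $f^*\eps$ and $g_*\eps$. We use the following facts, which are part of the axioms, Corollary 3.12 and Proposition 3.15 of \cite{NP}.

\begin{itemize}
\item[(E1)] Let $\eps\in\bE(L,M)$ and $\eps'\in\bE(L',M')$. If $g:M\to M'$ and $f:L\to L'$ satisfy $g_*\eps=f^*\eps'$, then there is $\varphi:Y_\eps\to Y_{\eps'}$ with $\varphi i_\eps=i_{\eps'}g$ and $p_{\eps'}\varphi=fp_\eps$. We say that $\varphi$ \emph{realizes} $(g,f)$. Conversely, given $\varphi$ and $f$ with $p_{\eps'}\varphi=fp_\eps$, there is such a $g$.
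\item[(E2)] For each object $X$, writing $(X,X')$ for $\Hom(X,X')$, the sequences
\begin{gather*}
(X,M)\to(X,Y_\eps)\to(X,L)\to\bE(X,M)\to\bE(X,Y_\eps)\to\bE(X,L),\\
(L,X)\to(Y_\eps,X)\to(M,X)\to\bE(L,X)\to\bE(Y_\eps,X)\to\bE(M,X)
\end{gather*}
are exact. The connecting maps are $f\mapsto f^*\eps$ and $g\mapsto g_*\eps$.
\item[(E3)] For $\eps_1\in\bE(L,M_1)$ and $\eps_2\in\bE(L,M_2)$, the extensions $p_{\eps_1}^*\eps_2$ and $p_{\eps_2}^*\eps_1$ have isomorphic middle terms.
\item[(E4)] Given conflations $K\to X\to X'$ and $K'\to X'\to X''$, there are conflations $K''\to X\to X''$ and $K\to K''\to K'$.
\end{itemize}

\begin{definition}
Let $B$ be an algebra. A functor $F$ from $\cE$ to $B$-modules is \emph{admissible} if there are functors $F^-$ and $F^+$ from $\cE$ to vector spaces and exact sequences
\[
F^-L\xrightarrow{\eps^-}FM\xrightarrow{Fi_\eps}FY_\eps\xrightarrow{Fp_\eps}FL\xrightarrow{\eps^+}F^+M\qquad(\eps\in\bE(L,M)),
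\]
where $\eps^\pm$ depend linearly on $\eps$ and satisfy $(f^*g_*\eps)^-=Fg\circ\eps^-\circ F^-f$ and $(f^*g_*\eps)^+=F^+g\circ\eps^+\circ Ff$.
\end{definition}

For instance, a homological functor $F$ on a triangulated category is admissible, with $F^\pm=F\Sigma^{\pm1}$.

\subsection{The constructibility theorem}

\begin{theorem}\label{theo::families}
Let $F$ be an admissible functor from $\cE$ to $B$-modules, let $L$ and $M$ be objects, and let $I$ be the annihilator of $FL\oplus FM$. Assume that $\bE(L,M)$, $FL$, $FM$ and $B/I^2$ are finite-dimensional. Then $\bE(L,M)$ is a finite disjoint union of locally closed subvarieties, on each of which there is a family of diagrams of finite-dimensional $B/I^2$-modules
\[
FM\xrightarrow{j_\eps}H_\eps\xrightarrow{q_\eps}FL
\]
with the following properties.
\begin{enumerate}
\item The module structure of $H_\eps$ and the maps $j_\eps$ and $q_\eps$ are given by matrices whose entries are regular functions of $\eps$.
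\item For each $\eps$, we have $\im q_\eps=\im Fp_\eps$, and there are an isomorphism of modules $h_\eps:H_\eps\to FY_\eps$ and an automorphism $g_\eps$ of the module $\im Fp_\eps$ such that $h_\eps j_\eps=Fi_\eps$ and $Fp_\eps\circ h_\eps=g_\eps q_\eps$.
\end{enumerate}
\end{theorem}

Nothing is claimed about the dependence of $g_\eps$ on $\eps$. The proof occupies the rest of this subsection.

All modules that occur in it are annihilated by $I^2$, so we write $B$ for $B/I^2$. By Noetherian induction, it suffices to construct the family on a dense open subset of a given irreducible locally closed subvariety $Z$ of $\bE(L,M)$. To \emph{shrink} $Z$ means to replace it by a dense affine open subset. After shrinking, any given morphism of vector bundles on $Z$ has constant rank, and its kernel, image and cokernel are trivial bundles.

We denote points of $Z$ by $t$. Each of them gives a short exact sequence
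\[
0\to Q_t\to FY_t\xrightarrow{Fp_t}K_t\to0,\qquad Q_t=\Coker t^-,\quad K_t=\Ker t^+ .
\]
The maps $t^-$ all factor through one finite-dimensional quotient of $F^-L$, and the maps $t^+$ all land in one finite-dimensional subspace of $F^+M$. Thus $Q_t$ and $K_t$ are the cokernel and the kernel of matrices depending linearly on $t$.

Let $\Lambda$ be the image of $\End(L)$ in $\End_B(FL)$, and let $\fr$ be the radical of this finite-dimensional algebra. Put
\[
K^l_t=K_t\cap\fr^l(FL),\qquad J_t=\{a\in\End_B(K_t)\mid a(K_t^l)\subseteq K_t^{l+1}\text{ for all }l\geq0\}.
\]
The space $J_t$ is closed under products, and $J_t^l=0$ as soon as $\fr^l=0$. In particular, $1+J_t$ is a group of automorphisms of $K_t$.

For a linear map $\sigma$ from $K_t$ to a $B$-module, put $\delta\sigma(k\otimes b)=\sigma(k)b-\sigma(kb)$. Let
\[
\Xi_t=\Coker\big(\delta:\Hom_\bC(K_t,Q_t)\to\Hom_\bC(K_t\otimes_\bC B,Q_t)\big).
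\]
The algebra $\End_B(K_t)$ acts on $\Xi_t$ on the right, by precomposition. If $\sigma$ is a linear section of $FY_t\to K_t$, then $\delta\sigma$ takes values in $Q_t$, and its class $\xi_t\in\Xi_t$ does not depend on $\sigma$. It follows that, for $g\in1+J_t$,
\begin{equation}\label{eq::representatives}
\xi_tg=\{\delta\sigma\mid\sigma:K_t\to FY_t\text{ is linear and }Fp_t\circ\sigma=g\}
\end{equation}
as a coset in $\Hom_\bC(K_t\otimes B,Q_t)$.

We shrink $Z$ so that the spaces $Q_t$, $K_t^l$, $J_t$ and $\Xi_t$ are the fibres of trivial vector bundles $Q$, $K^l$, $J$ and $\Xi$, and so that $K=K^0$ has a frame $k_1,\dots,k_m$ containing a frame of each $K^l$. At this stage, $t\mapsto\xi_t$ is only a set-theoretic section of $\Xi$.

\subsubsection*{The case of a curve}

\begin{lemma}\label{lemm::curve}
Let $C\subseteq Z$ be a locally closed, smooth, irreducible affine curve, and let $t_0\in C$. On some open neighbourhood $C_0$ of $t_0$ in $C$, there is a regular section $\xi'$ of $\Xi$ such that $\xi'_t\in\xi_t(1+J_t)$ for all $t\in C_0$.
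\end{lemma}

\begin{proof}
Let $A=\bC[C]$. The space $K_A\subseteq FL\otimes A$ of regular sections of $K$ over $C$ is a free $A$-module with basis $k_1,\dots,k_m$. Below, $b$ runs through a basis of $B$. Write $k_ub=\sum_v\rho^b_{uv}k_v$ with $\rho^b_{uv}\in A$.

\emph{Step 1: divided differences.} Choose $z\in A$ with non-zero differential at $t_0$. The function $(s,t)\mapsto z(s)-z(t)$ generates the ideal of the diagonal of $C\times C$ locally at $(t_0,t_0)$. So there is $\Delta\in A\otimes A$ with $\Delta(t_0,t_0)\neq0$ whose product with any element of this ideal is divisible by $z(s)-z(t)$. Let $C_0=\{t\mid\Delta(t,t)\neq0\}$, and for $t\in C_0$, let $\Delta_t=\Delta(?,t)/\Delta(t,t)\in A$. Then $\Delta_t(t)=1$, and for $f\in A$ we have
\[
\Delta_t\cdot(f-f(t))=(z-z(t))\cdot\partial_t(f),
\]
where $t\mapsto\Delta_t$ and $t\mapsto\partial_t(f)$ are regular maps from $C_0$ to finite-dimensional subspaces of $A$. The elements $\kappa_u(t)=\Delta_tk_u$ and $\lambda^b_u(t)=\sum_v\partial_t(\rho^b_{uv})k_v$ of $K_A$ satisfy
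\begin{equation}\label{eq::divided}
\kappa_u(t)b-\sum_v\rho^b_{uv}(t)\kappa_v(t)=(z-z(t))\lambda^b_u(t).
\end{equation}

\emph{Step 2: two fixed conflations.} Write the inclusion $C\to\bE(L,M)$ as $t\mapsto\sum_af_a(t)\eps_a$, with $f_a\in A$. Choose a finite-dimensional subspace $P_1$ of $A$ such that $FL\otimes P_1$ contains all the $\kappa_u(t)$ and $\lambda^b_u(t)$. Put
\[
P_0=\sum_af_aP_1,\qquad P_1'=P_1+zP_1,\qquad P_0'=P_0+zP_0 .
\]
Viewing each $f_a$ as a multiplication operator, we get an extension
\[
\sum_a\eps_a\otimes f_a\in\bE(L,M)\otimes\Hom_\bC(P_1,P_0)=\bE(L\otimes P_1,M\otimes P_0),
\]
and likewise one for $P_1'$ and $P_0'$. Realize them by conflations
\[
M\otimes P_0\xrightarrow{i}Y\xrightarrow{p}L\otimes P_1,\qquad M\otimes P'_0\xrightarrow{i'}Y'\xrightarrow{p'}L\otimes P'_1 .
\]
The image of $Fp$ is the kernel of $\sum_a\eps_a^+\otimes f_a$, which is $K_A\cap(FL\otimes P_1)$. Similarly, the image of $Fp'$ is $K_A\cap(FL\otimes P'_1)$.

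The inclusions $P_*\to P'_*$ commute with the $f_a$, and so do the multiplications by $z$. By (E1), they are realized by morphisms $\varphi_1$ and $\varphi_z$ from $Y$ to $Y'$. We fix these two morphisms and put $d_t=\varphi_z-z(t)\varphi_1$, which realizes multiplication by $z-z(t)$.

Using fixed linear sections of $Fp'$ and $Fp$ over their images, lift $\kappa_u(t)$ to $y_u(t)\in FY'$ and $\lambda^b_u(t)$ to $w^b_u(t)\in FY$. These lifts are regular in $t$. By \eqref{eq::divided} and exactness at $FY'$,
\begin{equation}\label{eq::lifted}
y_u(t)b-\sum_v\rho^b_{uv}(t)y_v(t)=Fd_t\big(w^b_u(t)\big)+Fi'\big(n^b_u(t)\big)
\end{equation}
for some $n^b_u(t)\in FM\otimes P_0'$. Using a fixed linear section of $Fi'$ over its image, we may take $n^b_u(t)$ regular in $t$.

\emph{Step 3: evaluation at a point.} Fix $t\in C_0$. The choices in this step are made separately for each $t$. We construct $e:Y'\to Y_t$ and $\theta:L\otimes P_1'\to L$ such that
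\begin{equation}\label{eq::evaluation}
ed_t=0,\qquad ei'=i_t(1\otimes\mathrm{ev}_t),\qquad p_te=(1\otimes\mathrm{ev}_t-\theta)p',
\end{equation}
and such that $F$ sends each component $L\to L$ of $\theta$ into $\fr$. Here $\mathrm{ev}_t$ is evaluation at $t$.

By (E1), the pair $(1\otimes\mathrm{ev}_t,1\otimes\mathrm{ev}_t)$ is realized by some $e_0:Y'\to Y_t$. As $z-z(t)$ vanishes at $t$, we have $e_0d_ti=0$ and $p_te_0d_t=0$. By (E2), $e_0d_t=\psi_0p$ for some $\psi_0:L\otimes P_1\to Y_t$.

The set $\mathfrak p=\{F(p_ts)\mid s:L\to Y_t\}$ is a right ideal of $\Lambda$. Its image in the semisimple algebra $\Lambda/\fr$ is generated by an idempotent. Hence there is $s:L\to Y_t$ with $(1-F(p_ts))\mathfrak p\subseteq\fr$. Put $\psi=(1-sp_t)\psi_0$. Since $p_te_0d_t=0$, we still have $e_0d_t=\psi p$. Moreover, $F$ sends the components of $p_t\psi=(1-p_ts)p_t\psi_0$ into $\fr$.

Since $A$ is a domain, multiplication by $z-z(t)$ is an injection $P_1\to P_1'$. Let $r$ be a linear retraction of it, so that $(1\otimes r)p'd_t=p$. Then
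\[
e=e_0-\psi(1\otimes r)p'\qquad\text{and}\qquad\theta=p_t\psi(1\otimes r)
\]
have the required properties.

\emph{Step 4: the section.} Define a linear map $\sigma_t:K_t\to FY_t$ by $\sigma_t(k_u(t))=Fe(y_u(t))$. Applying $Fe$ to \eqref{eq::lifted} and using \eqref{eq::evaluation}, we find
\[
\delta\sigma_t(k_u(t)\otimes b)=Fi_t\big((1\otimes\mathrm{ev}_t)(n^b_u(t))\big).
\]
The right-hand side is the class in $Q_t$ of an element of $FM$ which is regular in $t$ and does not involve the choices of Step 3. So $t\mapsto\delta\sigma_t$ defines a regular section $\xi'$ of $\Xi$ over $C_0$.

The same equality shows that $g=Fp_t\circ\sigma_t$ is a $B$-linear endomorphism of $K_t$. By \eqref{eq::evaluation},
\[
g(k_u(t))=k_u(t)-F\theta(\kappa_u(t)).
\]
If $k_u$ is a section of $K^l$, then $\kappa_u(t)\in\fr^l(FL)\otimes P_1'$, so $F\theta(\kappa_u(t))\in\fr^{l+1}(FL)$. Therefore $g\in1+J_t$, and $\xi'_t=\xi_tg$ by \eqref{eq::representatives}.
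\end{proof}

\subsubsection*{From curves to arbitrary families}

The next lemma is a variant of the results of \cite{Palais}, and its proof is the classical interpolation argument.

\begin{lemma}\label{lemm::hartogs}
Let $f$ be a function from an irreducible complex variety $X$ to $\bC$. If $f$ is regular on every locally closed, smooth, irreducible affine curve in $X$, then $f$ is regular on a dense open subset of $X$.
\end{lemma}

\begin{proof}
By Noether normalization, generic smoothness and generic freeness, we may assume that there is a finite \'etale map $\pi:X\to\Omega$, where $\Omega=\{h\neq0\}\subseteq\bC^d$ for a polynomial $h$, and that $\bC[X]$ has a basis $b_1,\dots,b_N$ over $\bC[\Omega]$. The $b_j$ restrict to a basis of the functions on each fibre, so $f=\sum_j(f_j\circ\pi)b_j$ for unique functions $f_j$ on $\Omega$. If a line $\ell$ meets $\Omega$, then $\pi^{-1}(\ell\cap\Omega)$ is a smooth affine curve whose coordinate ring is free over $\bC[\ell\cap\Omega]$ on the $b_j$. Hence each $f_j$ is regular on $\ell\cap\Omega$.

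It remains to show that a function $g$ on $\Omega$ which is regular on lines is regular. We use induction on $d$, the case $d\leq1$ being clear. Write points as $(y,s)\in\bC^{d-1}\times\bC$. By induction, for each $s$ there are integers $a$ and $c$ such that $h(?,s)^ag(?,s)$ is given by a polynomial of degree at most $c$. Since $\bC$ is uncountable, one pair $(a,c)$ works for all $s$ in an infinite set $S$. Put $G=h^ag$.

Fix $(y_0,s_0)\in\Omega$. The slice of $\Omega$ at $s_0$ is dense in $\bC^{d-1}$. So there are finitely many points $y_i$ in this slice and polynomials $P_i$ such that $P=\sum_iP(y_i)P_i$ for every polynomial $P$ of degree at most $c$. Let $\Omega'$ be the open neighbourhood of $(y_0,s_0)$ formed by the $(y,s)\in\Omega$ such that all $(y_i,s)$ lie in $\Omega$. On $\Omega'$, the equality
\[
G(y,s)=\sum_iG(y_i,s)P_i(y)
\]
holds whenever $s\in S$. For fixed $y$, both sides are regular in $s$, so it holds on all of $\Omega'$. Its right-hand side is regular on $\Omega'$, and the claim follows.
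\end{proof}

\begin{lemma}\label{lemm::generic}
After shrinking $Z$, there is a regular section $\xi'$ of $\Xi$ such that $\xi'_t\in\xi_t(1+J_t)$ for all $t\in Z$.
\end{lemma}

\begin{proof}
We show by induction on $l$ that, after shrinking, there is a regular section $\xi^{(l)}$ with
\[
\xi^{(l)}_t\in\xi_t(1+J_t)+\Xi_tJ_t^l\qquad\text{for all }t\in Z,
\]
where $\Xi_tJ_t^0=\Xi_t$. For large $l$, this is the lemma. We start with $\xi^{(0)}=0$.

Given $\xi^{(l)}$, put $N_t=\xi_t^{(l)}J_t+\Xi_tJ_t^{l+1}$. These spaces are the images of a morphism of vector bundles. After shrinking, they form a subbundle $N$ such that $\Xi/N$ is trivial. Since $(1+a)J_t=J_t$ for $a\in J_t$, we also have
\[
N_t=\xi_tJ_t+\Xi_tJ_t^{l+1}.
\]
Thus all elements of $\xi_t(1+J_t)$ have the same image $\bar\xi_t$ in $\Xi_t/N_t$. By Lemma \ref{lemm::curve}, the section $\bar\xi$ is regular on every smooth irreducible affine curve in $Z$. By Lemma \ref{lemm::hartogs}, it is regular on $Z$ after shrinking. As $Z$ is affine, $\bar\xi$ lifts to a regular section $\xi^{(l+1)}$ of $\Xi$, and $\xi^{(l+1)}_t\in\xi_t+N_t$, as required.
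\end{proof}

\begin{proof}[Proof of Theorem \ref{theo::families}]
Lift the section $\xi'$ of Lemma \ref{lemm::generic} to a regular family of linear maps $c_t:K_t\otimes B\to Q_t$. Let $H_t=Q_t\oplus K_t$, with
\[
(q,k)b=(qb+c_t(k\otimes b),\,kb).
\]
Let $j_t$ be the composition $FM\to Q_t\to H_t$, and let $q_t$ be the composition $H_t\to K_t\to FL$. These data are regular in $t$. Write $\xi'_t=\xi_tg_t$ with $g_t\in1+J_t$. By \eqref{eq::representatives}, $c_t=\delta\sigma$ for a linear map $\sigma$ with $Fp_t\circ\sigma=g_t$. The map $h_t(q,k)=q+\sigma(k)$ is a bijection from $H_t$ to $FY_t$ which commutes with every $b\in B$. So $H_t$ is a module, and property (2) holds.
\end{proof}

\subsection{Triangulated categories have constructible cones}

Let $\cC$ be a $\Hom$-finite triangulated category. For objects $T$, $L$ and $M$, each $\eps:L\to\Sigma M$ gives a diagram of $\End(T)$-modules
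\begin{equation}\label{eq::palu}
\Hom(T,M)\to\Hom(T,Y_\eps)\to\Hom(T,L)\to\Hom(T,\Sigma M).
\end{equation}
Following \cite[Section 1.3]{Palu12}, $\cC$ has \emph{constructible cones} if, for all $T$, $L$ and $M$, the space $\Hom(L,\Sigma M)$ has a finite partition into locally closed subvarieties on each of which \eqref{eq::palu} is pointwise isomorphic to a diagram given by matrices regular in $\eps$.

\begin{theorem}\label{theo::cones}
Every $\Hom$-finite triangulated category over $\bC$ has constructible cones.
\end{theorem}

\begin{proof}
We enlarge the functor $\Hom(T,?)$ so that the automorphisms $g_\eps$ can be absorbed. Let $N=L\oplus\Sigma M$, and put
\[
FX=\Hom(T,X)\oplus D\Hom(X,N),\qquad B=\begin{pmatrix}\End(T)&D\Hom(T,N)\\0&\End(N)\end{pmatrix}.
\]
The finite-dimensional algebra $B$ acts on $FX$ by
\[
(f,\phi)\begin{pmatrix}a&\lambda\\0&c\end{pmatrix}=\big(fa,\ \lambda(?\circ f)+\phi(c\,\circ\,?)\big),
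\]
and $F$ is a homological functor to $B$-modules. The module $FN$ is the dual of the second column of $B$. Hence $FL$ and $F\Sigma M$ are injective.

Any automorphism of a submodule $K$ of a finite-dimensional injective module extends to an automorphism of that module: extend it to the injective hull of $K$, and take the identity on a complement. Now apply Theorem \ref{theo::families}. The automorphism $g_\eps$ of $\Ker F\eps$ extends to an automorphism of $FL$. This induces an automorphism of $\im F\eps$, which extends to $F\Sigma M$. Together with $h_\eps$ and the identity of $FM$, these form an isomorphism from
\[
FM\xrightarrow{j_\eps}H_\eps\xrightarrow{q_\eps}FL\xrightarrow{F\eps}F\Sigma M
\]
to $FM\to FY_\eps\to FL\to F\Sigma M$. Multiply both diagrams by the first diagonal idempotent of $B$, and refine the partition so that its images in the $H_\eps$ form trivial bundles. This gives the required description of \eqref{eq::palu}.
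\end{proof}

\section{Refined multiplication formula: extriangulated case}\label{sect::formula}

\subsection{Cluster characters on $2$-Calabi--Yau extriangulated categories}

The results of this subsection are familiar in the triangulated and Frobenius cases \cite{KR,Palu08,FK,WWZ}; see also \cite{Pla,GP}. We give proofs because our hypotheses are weaker.

\subsubsection{Cluster-tilting objects}

An extriangulated category $\cE$ is \emph{$\Ext$-finite} if all $\bE(L,M)$ are finite-dimensional. It is \emph{$2$-Calabi--Yau} if it is equipped with non-degenerate bilinear forms $\beta=\beta_{L,M}:\bE(L,M)\times\bE(M,L)\to\bC$ such that
\[
\beta(f^*g_*\eps,\eta)=\beta(\eps,g^*f_*\eta)
\]
for all $\eps\in\bE(L,M)$, $f:L'\to L$, $g:M\to M'$ and $\eta\in\bE(M',L')$. From now on, $\cE$ is $\Ext$-finite and $2$-Calabi--Yau.

\begin{definition}\label{defi::ct}
An object $T$ is \emph{cluster-tilting} if $\bE(T,T)=0$ and every object $X$ admits conflations
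\[
R_1\to R_0\to X\qquad\text{and}\qquad X\to R^0\to R^1
\]
with $R_0,R_1,R^0,R^1$ in $\add T$. It is \emph{basic} if $T=T_1\oplus\dots\oplus T_n$, where the $T_i$ are pairwise non-isomorphic and have local endomorphism rings.
\end{definition}

Fix a basic cluster-tilting object $T$. Let $B=\End(T)$, which may be infinite-dimensional, and let $F=\bE(T,?)$. The functor $F$ takes values in finite-dimensional $B$-modules. By (E2) and duality, it is admissible, with
\begin{align*}
F^-&=\Hom(T,?),&\eps^-(f)&=f^*\eps,\\
F^+&=D\Hom(?,T),&\eps^+(y)&=\big(h\mapsto\beta(h_*\eps,y)\big).
\end{align*}

Let $N$ be a submodule of $FX$. Its orthogonal $N^\perp\subseteq\bE(X,T)$ for $\beta_{X,T}$ is a left $B$-submodule. For any $r\geq\dim FX$, we can choose $\mu\in\bE(X,T^r)$ whose components span $N^\perp$, and $\nu\in\bE(T^r,X)$ whose components span $N$. Realize them by conflations
\begin{equation}\label{eq::lifts}
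T^r\to X_N\xrightarrow{a}X\qquad\text{and}\qquad X\xrightarrow{b}X^N\to T^r .
\end{equation}

\begin{lemma}\label{lemm::basic}
The following statements hold.
\begin{enumerate}
\item The map $Fa$ is injective with image $N$, and $Fb$ is surjective with kernel $N$. In particular, $\nu=a_*\nu'$ for some $\nu'\in\bE(T^r,X_N)$.
\item The maps $\Hom(T,X_N)\to\Hom(T,X)$ and $\bE(X,T)\to\bE(X_N,T)$ induced by $a$ are surjective.
\item The functor $F$ is full, and any morphism that it kills factors through an object of $\add T$.
\item If $I$ is the annihilator of $FX$, then $B/I^2$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ker\mu^+=N$ and $\im\nu^-=N$. So (1) and (2) follow from (E2) and $\bE(T,T)=0$.

A conflation $X\to R^0\to R^1$ of class $\zeta$, as in Definition \ref{defi::ct}, gives a projective presentation
\[
\Hom(T,R^0)\to\Hom(T,R^1)\xrightarrow{\zeta^-}FX\to0 .
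\]
A module map $FX\to FX'$ lifts to the presentations, hence to a commutative square in $\add T$. By (E1), this square is completed by a morphism $X\to X'$, which induces the given map. If $g:X\to X'$ satisfies $Fg=0$, then $g_*\zeta=0$, so $g$ factors through $R^0$. This proves (3).

The module $B/I$ embeds in some $(FX)^m$. By (1), it is isomorphic to a module $FX'$, and so it is finitely presented. Thus $I$ is a finitely generated right ideal, and $I/I^2$ is finitely generated over the finite-dimensional algebra $B/I$. This proves (4).
\end{proof}

By (4), Theorem \ref{theo::families} applies to $F$ and to every pair of objects.

\subsubsection{The index and the cluster character}

The \emph{index} of $X$ is
\[
\ind_TX=[R_0]-[R_1]\in K_0(\add T)=\bZ^n,
\]
with $R_0$ and $R_1$ as in Definition \ref{defi::ct}. For a second conflation $R_1'\to R_0'\to X$, (E3) gives $R_1'\oplus R_0\cong R_1\oplus R_0'$, so the index is well defined. The dimension vector $\dimv N\in\bN^n$ of a finite-dimensional $B$-module $N$ records the multiplicities of its composition factors.

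\begin{lemma}\label{lemm::index}
There is a linear map $\iota:\bZ^n\to\bZ^n$ such that, for every $\eps\in\bE(L,M)$,
\[
\ind_TL+\ind_TM-\ind_TY_\eps=\iota(\dimv\Ker Fi_\eps).
\]
This determines $\iota(\dimv N)$ for every submodule $N$ of a module $FX$.
\end{lemma}

\begin{proof}
Write $d(\eps)$ for the left-hand side, and put $N(\eps)=\im\eps^-=\Ker Fi_\eps$. For $\eps_1\in\bE(L,M_1)$ and $\eps_2\in\bE(L,M_2)$, (E3) gives
\begin{equation}\label{eq::cocycle}
d(\eps_1)+d(p_{\eps_1}^*\eps_2)=d(\eps_2)+d(p_{\eps_2}^*\eps_1),
\end{equation}
and (E2) gives $N(p_{\eps_1}^*\eps_2)=\eps_2^-(\Ker\eps_1^-)$.

(a) \emph{If $N(\eps)=0$, then $d(\eps)=0$.} Take conflations $R_1\to R_0\xrightarrow{\pi}L$ and $R_1'\to R_0'\to M$ as in Definition \ref{defi::ct}. We have $\pi^*\eps=0$, so (E3) yields a conflation $R_1\to M\oplus R_0\to Y_\eps$. Combine it with $R_1'\to R_0'\oplus R_0\to M\oplus R_0$ using (E4). As $\bE(R_1,R_1')=0$, we get a conflation $R_1'\oplus R_1\to R_0'\oplus R_0\to Y_\eps$, as desired.

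(b) \emph{For any $\eps$ and any conflation $R_1\to R_0\xrightarrow{\pi}L$ with $R_0,R_1\in\add T$, we have $N(\pi^*\eps)=N(\eps)$ and $d(\pi^*\eps)=d(\eps)$.} Apply \eqref{eq::cocycle} with $\eps_2=\eps$ and with $\eps_1$ the class of this conflation. Since $FR_1=0$, we have $\eps_1^-=0$, and the outer terms of \eqref{eq::cocycle} vanish by (a).

(c) \emph{If $N(\eps_1)\cong N(\eps_2)$, then $d(\eps_1)=d(\eps_2)$.} By (b), we may assume that $\eps_j\in\bE(L_j,M_j)$ with $L_j\in\add T$. Identify the two modules with one module $N$. The $B$-modules $\Hom(T,L_j)$ are projective, so there are morphisms $s:L_2\to L_1$ and $s':L_1\to L_2$ compatible with the surjections $\eps_j^-$ onto $N$. By (b), we may replace $\eps_1$ and $\eps_2$ by their pullbacks to $L_1\oplus L_2$ along $(1,s)$ and $(s',1)$. Then $\Ker\eps_1^-=\Ker\eps_2^-$, and the claim follows from \eqref{eq::cocycle} and (a).

We may thus write $d(N)$ for any module $N$ isomorphic to some $N(\eps)$. These are the modules that embed in some $FX$, and by Lemma \ref{lemm::basic}(1) they are closed under submodules and quotients. Let $N'\subseteq N\subseteq FX$. Choose $\eps_2\in\bE(T^r,X)$ with $N(\eps_2)=N$, and let $\eps_1$ be its image in $\bE(T^r,X^{N'})$. Then $N(\eps_1)\cong N/N'$, $N(p_{\eps_1}^*\eps_2)=N'$ and $p_{\eps_2}^*\eps_1=0$. So \eqref{eq::cocycle} gives $d(N/N')+d(N')=d(N)$. Hence $d(N)$ is a linear function of $\dimv N$.
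\end{proof}

For a finite-dimensional module $N$, let $\Gr_e(N)$ be the projective variety of its submodules of dimension vector $e$, and let $\Gr(N)=\coprod_e\Gr_e(N)$.

\begin{definition}\label{defi::cc}
The \emph{cluster character} associated with $T$ is given by
\[
CC_T(X)=x^{\ind_TX}\sum_{e\in\bN^n}\chi(\Gr_e(FX))\,x^{-\iota(e)}\in\bZ[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
\end{definition}

\begin{examples}\label{exam::known}
\begin{enumerate}
\item Let $\cE$ be a $\Hom$-finite Krull--Schmidt $2$-Calabi--Yau triangulated category. A cluster-tilting object in the usual sense satisfies Definition \ref{defi::ct} by \cite[Proposition 2.1]{KR}. The conflation $X\to0\to\Sigma X$ gives $\iota(\dimv FX)=\ind_TX+\ind_T\Sigma X$. So $CC_T$ is the character of \cite{CC,Palu08}, normalized as in \cite{KPQ}.
\item Let $\cE$ be Frobenius, exact or extriangulated. Again the usual definition implies ours: adding a deflation from a projective object to a right $\add T$-approximation gives the first conflation, and the second is obtained dually (see \cite[Section 2.2]{DXZ}). A conflation $X\to P\to\Sigma X$ with $P$ projective-injective gives $\iota(\dimv FX)=\ind_TX-[P]+\ind_T\Sigma X$. So $CC_T$ is given by the formula of \cite{WWZ}, frozen variables included.

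If $\cE$ is exact, then applying $\Hom(T,?)$ to the conflations of Definition \ref{defi::ct} gives projective resolutions of $\Hom(T,X)$ and of $FX$. Their classes are $\ind_TX$ and $\iota(\dimv FX)$, so we recover the character of \cite{FK}.
\end{enumerate}
\end{examples}

\subsection{The formula}

We use the Euler characteristic with compact support, extended additively to constructible sets. For a constructible function $f$ on $X$ with values in an abelian group, put $\int_Xf=\sum_c\chi(f^{-1}(c))\,c$. Integration along the fibres of a constructible map preserves constructible functions and their integrals \cite[Section 4.1]{Dimca}; we refer to this as Fubini's theorem.

Two objects $Y$ and $Y'$ are \emph{equivalent} if $\ind_TY=\ind_TY'$ and $\chi(\Gr_e(FY))=\chi(\Gr_e(FY'))$ for all $e$. Let $\cY_{L,M}$ be a set of representatives for the classes of the objects $Y_\eps$ with $\eps\in\bE(L,M)$. Non-zero multiples of $\eps$ have isomorphic middle terms. For a subset $X$ of $\bE(L,M)$ or of $\bP\bE(L,M)$, let $X_{\langle Y\rangle}$ be the set of its elements whose middle term is equivalent to $Y$.

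\begin{theorem}\label{theo::main}
Let $\cE$ be an $\Ext$-finite $2$-Calabi--Yau extriangulated category over $\bC$ with a basic cluster-tilting object $T$, and let $L$ and $M$ be objects of $\cE$.
\begin{enumerate}
\item The set $\cY_{L,M}$ is finite, and the sets $\bE(L,M)_{\langle Y\rangle}$ are constructible.
\item For every $\eps\in\bE(L,M)$,
\[
CC_T(L)\,CC_T(M)=CC_T(Y_\eps)+\int_{\{[\eta]\in\bP\bE(M,L)\,\mid\,\beta(\eps,\eta)\neq0\}}CC_T(Y_\eta).
\]
\item For every non-zero subspace $V$ of $\bE(L,M)$,
\begin{multline*}
\chi(\bP V)\,CC_T(L)\,CC_T(M)\\
=\sum_{Y\in\cY_{L,M}}\chi(\bP V_{\langle Y\rangle})\,CC_T(Y)+\sum_{Y\in\cY_{M,L}}\chi(\cR_{\langle Y\rangle})\,CC_T(Y),
\end{multline*}
where $\cR=\bP\bE(M,L)\setminus\bP\Ker\beta_{L,M}(V,?)$.
\end{enumerate}
\end{theorem}

For submodules $U\subseteq FL$ and $W\subseteq FM$, let $S_{L,M}(U,W)$ be the set of those $\eps\in\bE(L,M)$ for which $FY_\eps$ has a submodule $E$ with
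\[
Fp_\eps(E)=U\qquad\text{and}\qquad(Fi_\eps)^{-1}(E)=W.
\]
An equivalent condition is the following.
\begin{itemize}
\item[$(\star)$] We have $U\subseteq\Ker\eps^+$, and there is a module map $\varrho:(Fp_\eps)^{-1}(U)\to FM/W$ such that $\varrho\circ Fi_\eps$ is the projection.
\end{itemize}
Indeed, given $E$, the map $Fi_\eps$ induces an isomorphism from $FM/W$ to $(Fp_\eps)^{-1}(U)/E$. Given $\varrho$, one takes $E=\Ker\varrho$.

We will show that these sets are subspaces, that they are exchanged by duality, and that they vary constructibly with $(U,W)$.

\subsubsection*{Orthogonality}

Choose conflations \eqref{eq::lifts} for $(L,U)$ and for $(M,W)$, with the same $r$. We mark the associated morphisms and extensions with the subscripts $L$ and $M$.

\begin{lemma}\label{lemm::orthogonal}
The sequence
\[
\bE(L^U,M_W)\xrightarrow{\ b_L^*a_{M*}\ }\bE(L,M)\xrightarrow{\ a_L^*b_{M*}\ }\bE(L_U,M^W)
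\]
is exact, and the image of its first map is $S_{L,M}(U,W)$. Consequently, $S_{L,M}(U,W)$ and $S_{M,L}(W,U)$ are subspaces, and each is the orthogonal of the other for $\beta_{L,M}$.
\end{lemma}

\begin{proof}
Write $S=S_{L,M}(U,W)$. We prove three inclusions.

\emph{The image lies in $S$.} Let $\eps=a_{M*}\eps'$, with $\eps'\in\bE(L,M_W)$ in the image of $b_L^*$. The map $(\eps')^+$ factors through $Fb_L$, so $U\subseteq\im Fp_{\eps'}$. The map $\eps^-$ factors through $Fa_M$, so $\Ker Fi_\eps\subseteq W$. Let $\varphi:Y_{\eps'}\to Y_\eps$ realize $(a_M,1)$, and let $E$ be the image of $(Fp_{\eps'})^{-1}(U)$ under $F\varphi$. Then $Fp_\eps(E)=U$ and
\[
E\cap\Ker Fp_\eps=F\varphi(\Ker Fp_{\eps'})=Fi_\eps(W).
\]
Hence $(Fi_\eps)^{-1}(E)=W$.

\emph{The set $S$ lies in the kernel.} Let $\eps$ satisfy $(\star)$. Put $\gamma=a_L^*\eps$, and let $\varphi:Y_\gamma\to Y_\eps$ realize $(1,a_L)$. The image of $F\varphi$ lies in $(Fp_\eps)^{-1}(U)$. Identify $FM/W$ with $F(M^W)$. By Lemma \ref{lemm::basic}(3), $\varrho\circ F\varphi=Fs$ for some $s:Y_\gamma\to M^W$. Since $F(si_\gamma)=Fb_M$, the same lemma gives $b_M=si_\gamma+gh$ with $h:M\to R$, $g:R\to M^W$ and $R\in\add T$. Now $\gamma^+=\eps^+\circ Fa_L=0$, so $h_*\gamma=0$ by non-degeneracy of $\beta$. Also $i_{\gamma*}\gamma=0$. Hence $b_{M*}\gamma=0$.

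\emph{The kernel lies in the image.} Suppose that $b_{M*}a_L^*\eps=0$. By (E2), $a_L^*\eps=c^*\nu_M$ for some $c:L_U\to T^r$. Putting $\omega=c^*\nu_M'\in\bE(L_U,M_W)$, we get $a_L^*\eps=a_{M*}\omega$.

We first lift $\eps$ to $\bE(L,M_W)$. By duality, this is possible if $\eps$ is orthogonal to the kernel of $a_M^*:\bE(M,L)\to\bE(M_W,L)$. This kernel consists of the $h_*\mu_M$ with $h:T^r\to L$. By Lemma \ref{lemm::basic}(2), we can write $h=a_Lh'$, and then
\[
\beta(\eps,h_*\mu_M)=\beta(a_{M*}\omega,h'_*\mu_M)=\beta(\omega,h'_*a_M^*\mu_M)=0 .
\]
So $\eps=a_{M*}\eps'$ for some $\eps'\in\bE(L,M_W)$.

The difference $a_L^*\eps'-\omega$ is killed by $a_{M*}$, so it comes from $\bE(L_U,T^r)$. By Lemma \ref{lemm::basic}(2), $\bE(L,T^r)$ surjects onto this space. After changing $\eps'$ by an element coming from $\bE(L,T^r)$, which does not affect $a_{M*}\eps'$, we have $a_L^*\eps'=\omega$.

Finally, $\eps'$ lies in the image of $b_L^*$ if it is orthogonal to the kernel of $b_{L*}:\bE(M_W,L)\to\bE(M_W,L^U)$. This kernel consists of the $h^*\nu_L$ with $h:M_W\to T^r$, and
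\[
\beta(\eps',h^*\nu_L)=\beta(a_L^*\eps',h^*\nu_L')=\beta(c^*\nu_M',h^*\nu_L')=\beta(\nu_M',h^*c_*\nu_L')=0,
\]
because $c_*\nu_L'\in\bE(T^r,T^r)=0$.

This proves the first assertion. It follows that the orthogonal of $S$ is the image of the transpose of $a_L^*b_{M*}$, that is, of $b_M^*a_{L*}:\bE(M^W,L_U)\to\bE(M,L)$. By the first assertion for the pair $(M,L)$, this image is $S_{M,L}(W,U)$.
\end{proof}

\subsubsection*{Constructibility}

Theorem \ref{theo::families} does not locate $(Fp_\eps)^{-1}(U)$ inside $H_\eps$, since $g_\eps$ may move $U$. We get around this by encoding $U$ in the extension.

\begin{lemma}\label{lemm::incidence}
The triples $(\eps,U,W)$ with $\eps\in S_{L,M}(U,W)$ form a constructible subset of $\bE(L,M)\times\Gr(FL)\times\Gr(FM)$.
\end{lemma}

\begin{proof}
Let $r=\dim FL$, and apply Theorem \ref{theo::families} to
\[
\bE(L,M\oplus T^r)=\bE(L,M)\times\bE(L,T^r).
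\]
Note that $F(M\oplus T^r)=FM$. Let $t=(\eps,\mu)$, where the components of $\mu$ span $U^\perp$. Then $\im t^-=\im\eps^-$ and $\Ker t^+=U\cap\Ker\eps^+$. Let $\varphi:Y_t\to Y_\eps$ realize the projection onto $M$ and the identity of $L$. By the five lemma, $F\varphi$ is an isomorphism from $FY_t$ to $(Fp_\eps)^{-1}(U)$. So $F\varphi\circ h_t$ identifies $H_t$ with $(Fp_\eps)^{-1}(U)$, and $j_t$ with $Fi_\eps$.

By $(\star)$, it follows that $\eps\in S_{L,M}(U,W)$ if and only if there are $\mu\in\bE(L,T^r)$ and a linear map $\tilde\varrho:H_t\to FM$, where $t=(\eps,\mu)$, such that
\begin{itemize}
\item the components of $\mu$ span $U^\perp$, and $\eps^+(U)=0$;
\item $\tilde\varrho(yb)-\tilde\varrho(y)b\in W$ for all $y\in H_t$ and $b\in B$;
\item $\tilde\varrho(j_t(y))-y\in W$ for all $y\in FM$.
\end{itemize}
On each of the finitely many strata of Theorem \ref{theo::families}, these are constructible conditions on $(t,U,W,\tilde\varrho)$. The lemma follows from Chevalley's theorem.
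\end{proof}

\begin{proof}[Proof of Theorem \ref{theo::main}]
(1) By Theorem \ref{theo::families} and Fubini's theorem, the functions $\eps\mapsto\chi(\Gr_e(FY_\eps))$ are constructible. They vanish unless $e\leq\dimv FL+\dimv FM$. The function $\eps\mapsto\dimv\Ker Fi_\eps=\dimv\Ker j_\eps$ is constructible, and so is $\eps\mapsto\ind_TY_\eps$ by Lemma \ref{lemm::index}. This proves (1).

(2) On $\Gr(FL)\times\Gr(FM)$, consider the constructible function
\[
m(U,W)=x^{\ind_TL+\ind_TM-\iota(\dimv U+\dimv W)} .
\]
Its integral is $CC_T(L)CC_T(M)$. For fixed $\eps$, the map
\[
\Gr(FY_\eps)\to\Gr(FL)\times\Gr(FM),\qquad E\mapsto\big(Fp_\eps(E),(Fi_\eps)^{-1}(E)\big)
\]
is constructible, and its image is $\{(U,W)\mid\eps\in S_{L,M}(U,W)\}$. As in \cite{CC}, a non-empty fibre is an affine space, namely the space of splittings of
\[
0\to FM/W\to(Fp_\eps)^{-1}(U)/Fi_\eps(W)\to U\to0 .
\]
If $E$ lies in this fibre, then $\dimv E=\dimv U+\dimv W-\dimv\Ker Fi_\eps$. By Lemma \ref{lemm::index}, $x^{\ind_TY_\eps-\iota(\dimv E)}=m(U,W)$. Hence
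\begin{equation}\label{eq::middle}
CC_T(Y_\eps)=\int_{\{(U,W)\,\mid\,\eps\in S_{L,M}(U,W)\}}m(U,W).
\end{equation}
Likewise, for $\eta\in\bE(M,L)$, the value $CC_T(Y_\eta)$ is the integral of $m$ over $\{(U,W)\mid\eta\in S_{M,L}(W,U)\}$. By Lemma \ref{lemm::incidence} for the pair $(M,L)$ and Fubini's theorem, the integral in (2) equals
\[
\int_{(U,W)}\chi\big(\{[\eta]\in\bP S_{M,L}(W,U)\mid\beta(\eps,\eta)\neq0\}\big)\,m(U,W).
\]
By Lemma \ref{lemm::orthogonal}, the set in braces is empty if $\eps\in S_{L,M}(U,W)$. Otherwise it is the complement of a hyperplane in a projective space, and has Euler characteristic $1$. So we obtain the integral of $m$ over the complement of the domain in \eqref{eq::middle}. Adding the two integrals proves (2).

(3) Integrate (2) over $[\eps]\in\bP V$. By (1) and Fubini's theorem,
\begin{multline*}
\chi(\bP V)\,CC_T(L)\,CC_T(M)=\int_{[\eps]\in\bP V}CC_T(Y_\eps)\\
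+\int_{[\eta]\in\bP\bE(M,L)}\chi\big(\{[\eps]\in\bP V\mid\beta(\eps,\eta)\neq0\}\big)\,CC_T(Y_\eta).
\end{multline*}
The last Euler characteristic is $1$ if $[\eta]\in\cR$ and $0$ otherwise. Equivalent objects have the same character, so this is (3).
\end{proof}

\begin{remark}
The last displayed identity holds, with the same proof, when $\bP V$ is replaced by any constructible subset of $\bP\bE(L,M)$. For $\eps=0$, part (2) says that $CC_T(L\oplus M)=CC_T(L)CC_T(M)$.
\end{remark}

\section{Applications}

\subsection{Higgs categories}

Consider an ice quiver with potential which becomes Jacobi-finite when its frozen vertices are deleted. By \cite[Theorem 1.1]{KW}, its Higgs category is Frobenius extriangulated, and its stable category is the generalized cluster category of the unfrozen part. The latter is $\Hom$-finite and $2$-Calabi--Yau \cite{Amiot}. The same theorem provides a cluster-tilting object $T$ whose endomorphism algebra is the completed relative Jacobian algebra. This algebra may be infinite-dimensional.

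\begin{corollary}\label{coro::higgs}
The conclusions of Theorem \ref{theo::main} hold in this Higgs category.
\end{corollary}

\begin{proof}
The space $\bE(L,M)$ is the space of morphisms from $L$ to $\Sigma M$ in the stable category. So the Higgs category is $\Ext$-finite and $2$-Calabi--Yau. The object $T$ is basic, and it satisfies Definition \ref{defi::ct} by Example \ref{exam::known}(2).
\end{proof}

The case where the relative Jacobian algebra is finite-dimensional is due to \cite{DXZ}.

\subsection{Arbitrary quivers with potential}

Let $Q$ be a finite quiver without loops or $2$-cycles, with any potential. Let $\Gamma$ be the complete Ginzburg dg algebra and $\cC$ the cluster category. Put $\cT=\add\Gamma$ and $F=\Hom_\cC(\Gamma,\Sigma?)$. Let $\cP$ be the class of objects $X$ admitting a triangle $R_1\to R_0\to X\to\Sigma R_1$ with $R_0,R_1\in\cT$. Then $\cQ=\Sigma^{-1}\cP$ is the class of objects admitting a triangle $X\to R^0\to R^1\to\Sigma X$ with $R^0,R^1\in\cT$. Plamondon \cite{Pla} defines a cluster character, by the formula of Definition \ref{defi::cc}, on the full subcategory
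\[
\cD=\{X\in\cP\cap\cQ\mid\dim FX<\infty\}.
\]
We use the following facts from \cite[Section 2]{Pla}; the third one is due to \cite[Section 4]{KY}.
\begin{itemize}
\item[(P1)] The object $\Gamma$ is rigid, its endomorphism algebra is the completed Jacobian algebra, and $\cP$ is closed under direct summands.
\item[(P2)] For $L,M\in\cD$, there is a non-degenerate bifunctorial pairing $\beta$ between $\Hom_\cC(L,\Sigma M)$ and $\Hom_\cC(M,\Sigma L)$.
\item[(P3)] For each vertex $i$, there is $\Gamma_i^*\in\cD$ such that $F\Gamma_i^*$ is the simple module $S_i$.
\end{itemize}

\begin{lemma}\label{lemm::D}
The subcategory $\cD$ is closed under extensions in $\cC$, and $\Hom_\cC(L,\Sigma M)$ is finite-dimensional for all $L,M\in\cD$.
\end{lemma}

Closure under extensions is established for Higgs categories in \cite{KW}. We include a direct argument for $\cD$.

\begin{proof}
Consider triangles $M\to Y\to L\xrightarrow{\eps}\Sigma M$ and $R_1\to R_0\xrightarrow{\pi}L\to\Sigma R_1$, with $R_0,R_1\in\cT$. Let $Y'$ be the middle term of $\eps\pi$. By the octahedral axiom, $Y$ is the cone of a morphism $R_1\to Y'$. Since $\Gamma$ is rigid, a second application of that axiom shows that
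\begin{equation}\label{eq::P}
Y'\in\cP\ \Longrightarrow\ Y\in\cP .
\end{equation}
In the same way, if $X\to X'\to R\to\Sigma X$ is a triangle with $X\in\cQ$ and $R\in\cT$, then $X'\in\cQ$; moreover $FX\to FX'$ is surjective.

We claim that any $X\in\cQ$ with $\dim FX<\infty$ lies in $\cP$. If $FX=0$, then the triangle $X\to R^0\to R^1\to\Sigma X$ splits, and $X\in\cT$. Otherwise, $FX$ contains some $S_i$. The proof of Lemma \ref{lemm::basic}(3) shows that $F$ is full on $\cQ$, so there is $f:\Gamma_i^*\to X$ with $Ff$ injective. Choose a triangle $\Gamma_i^*\to R^0\to R^1\to\Sigma\Gamma_i^*$ with $R^0,R^1\in\cT$. Its homotopy pushout along $f$ gives triangles
\[
X\to X'\to R^1\to\Sigma X\qquad\text{and}\qquad\Gamma_i^*\to X\oplus R^0\to X'\xrightarrow{\eps}\Sigma\Gamma_i^* .
\]
Then $X'\in\cQ$ and $FX'$ is a quotient of $FX/S_i$. By induction on the dimension, $X'\in\cP$. Since $Ff$ is injective, $\eps$ kills every morphism from $\cT$ to $X'$. So \eqref{eq::P} applies with $Y'=\Gamma_i^*\oplus R_0$ and gives $X\oplus R^0\in\cP$. By (P1), the claim follows.

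Now let $L,M\in\cD$, and let $Y$ and $Y'$ be as at the start of the proof. Then $Y'\in\cQ$ and $FY'$ is a quotient of $FM$. By the claim and \eqref{eq::P}, $Y\in\cP$. Passing to $\cC^{op}$ exchanges $\cP$ and $\cQ$ and replaces $F$ by $\Hom_\cC(?,\Sigma\Gamma)$, which is dual to $F$ on $\cD$ by (P2). So the same argument gives $Y\in\cQ$. As $FY$ is finite-dimensional, $Y\in\cD$.

Finally, let $N_{L,M}\subseteq\Hom_\cC(L,\Sigma M)$ be the subspace of morphisms factoring through $\Sigma\cT$. It is the kernel of the map to $\Hom_\cC(R_0,\Sigma M)$, so it has finite codimension. By bifunctoriality and rigidity, $\beta(N_{L,M},N_{M,L})=0$. Hence $N_{L,M}$ embeds in the dual of $\Hom_\cC(M,\Sigma L)/N_{M,L}$, and is finite-dimensional.
\end{proof}

\begin{corollary}\label{coro::qp}
The conclusions of Theorem \ref{theo::main} hold in $\cD$, with $T=\Gamma$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemm::D} and (P2), $\cD$ is an $\Ext$-finite $2$-Calabi--Yau extriangulated category. By (P1) and the definition of $\cD$, the object $\Gamma$ is basic and cluster-tilting in $\cD$.
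\end{proof}

\begin{remark}\label{rema::notFrobenius}
A projective object of $\cD$ lies in $\cT$, and is therefore zero by (P3). If $\cD$ had enough projectives, it would thus contain $\Sigma^{-1}\Gamma$. But $F\Sigma^{-1}\Gamma$ is the Jacobian algebra. So in the Jacobi-infinite case, the extriangulated category $\cD$ is not Frobenius, and in particular not triangulated.
\end{remark}

\subsection{Localization and specialization}\label{subs::localization}

Let $\cE$ and $T$ be as in Theorem \ref{theo::main}. For an additive subcategory $\cE'$ of $\cE$, let $\cA_{\cE'}$ be the $\bZ$-span of the characters of its objects; it is a ring. For an object $G$, put $G^\perp=\{X\mid\bE(G,X)=0\}$. The induction used in \cite[Theorem 6.13]{ADS} and \cite[Theorem 4.1]{KPQ} now gives the following.

\begin{corollary}
Assume that $\bE(G,G)=0$. For every object $X$, we have
\[
CC_T(G)^{\dim\bE(G,X)}\,CC_T(X)\in\cA_{G^\perp}.
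\]
In particular, $\cA_\cE[x_n^{-1}]=\cA_{T_n^\perp}[x_n^{-1}]$, and the rings $\cA_\cE$ and $\cA_{T_n^\perp}$ have the same image under the specialization $x_n\mapsto1$.
\end{corollary}

\begin{proof}
We use induction on $d=\dim\bE(G,X)$, the case $d=0$ being clear. If $d>0$, apply Theorem \ref{theo::main}(2) to a non-zero element of $\bE(G,X)$. It expresses $CC_T(G)CC_T(X)$ as an integer combination of characters $CC_T(Y)$, where $Y$ is the middle term of a non-split conflation $X\to Y\to G$ or $G\to Y\to X$. By (E2), in the first case $\bE(G,Y)$ is a proper quotient of $\bE(G,X)$, and in the second case $\bE(Y,G)$ is a proper quotient of $\bE(X,G)$. By duality, $\dim\bE(G,Y)<d$ in both cases. As $G\in G^\perp$, induction gives $CC_T(G)^{d-1}CC_T(Y)\in\cA_{G^\perp}$. For the last assertion, take $G=T_n$, whose character is $x_n$.
\end{proof}

\end{document}
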